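\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tabularx,array}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Conf}{\operatorname{Conf}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\mathfrak S}\newcommand{\Alt}{\mathfrak A}
\newcommand{\PP}{\mathcal P}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Determinant counts for fermionic wavefunctions]{Determinant counts and exchange obstructions for continuous fermionic wavefunctions}
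\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the generalized Slater determinants with continuous orbitals needed to represent every continuous antisymmetric function of $N\ge2$ points in $\R^d$.
One real determinant suffices exactly when $d=1$, $N=2$ or $(d,N)=(2,3)$, and one complex determinant exactly when $d\le2$ or $N=2$.
This answers a question of Hutter on the FermiNet ansatz in the negative.
In three dimensions no fixed number suffices: $(1-o(1))\sqrt{N/2}$ determinants are necessary, even for uniform approximation of a polynomial, and $N$ are sufficient.
If arbitrary antisymmetric factors are fixed in advance and only their symmetric coefficients depend on the target, then $2\lfloor\log_2N\rfloor+1$ real factors are necessary in three dimensions, whereas two suffice in the plane.
\end{abstract}
\maketitle

\section{Introduction}

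A wavefunction of identical fermions changes sign when two particles are exchanged. The neural ansatzes FermiNet \cite{Pfau} and PauliNet \cite{Hermann} enforce this by adding a few determinants whose orbitals depend on all the particles. One such determinant represents every antisymmetric function if the orbitals may jump. Networks are continuous, and Hutter \cite{Hutter} left open whether one determinant with continuous orbitals suffices in dimension greater than one. We decide this question, and the same question for any number of determinants independent of $N$.

Let $\F$ be $\R$ or $\C$ and let $N\ge2$. Regard $X=(x_1,\ldots,x_N)\in(\R^d)^N$ as a matrix with rows $x_j$. A permutation $\sigma\in\Sym_N$ acts by its permutation matrix, $\sigma X=P_\sigma X$. A function is antisymmetric if $\Psi(\sigma X)=\sgn(\sigma)\Psi(X)$. A \emph{generalized Slater determinant} is a function $\det\Phi$, where
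\begin{equation}\label{eq:equiv}
 \Phi:(\R^d)^N\to\F^{N\times N}\ \text{is continuous},\qquad
 \Phi(\sigma X)=P_\sigma\Phi(X).
\end{equation}
Equivalently, $\Phi_{ji}=\phi_i(x_j;(x_l)_{l\ne j})$ with continuous orbitals $\phi_i$ that are symmetric in the last $N-1$ points. We compare the two representations
\[
 \Psi=\sum_{k=1}^K\det\Phi_k,\qquad\qquad
 \Psi\approx\sum_{k=1}^r\Omega_k\eta_k .
\]
In the first, all matrices may depend on $\Psi$. Symmetric prefactors, such as Jastrow factors, can be absorbed in a column. In the second, the continuous real antisymmetric factors $\eta_k$ are arbitrary but fixed, and only the continuous symmetric coefficients $\Omega_k$ depend on $\Psi$.

\subsection{Two main results and their ansatz classes}

Let $D_\F(d,N)$ be the least $K$ for which the first form represents every continuous antisymmetric $\F$-valued function. Let $E(d,N)$ be the least $r$ for which some choice of factors makes the second form dense among these functions, for uniform convergence on compact sets.

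\begin{enumerate}
\item \emph{A growing number of determinants.}
We have
\begin{align*}
 D_\R(d,N)=1&\iff d=1,\ N=2\ \text{or}\ (d,N)=(2,3),\\
 D_\C(d,N)=1&\iff d\le2\ \text{or}\ N=2
\end{align*}
(Theorem~\ref{thm:one}). An explicit quartic polynomial in three points of $\R^3$ is not a single determinant. For fixed $d\ge3$ and either field,
\[
 D_\F(d,N)\ge(1-o(1))\sqrt{hN/2},\qquad h=\lfloor(d-1)/2\rfloor
\]
(Theorem~\ref{thm:sqrt}). The lower bounds hold even for uniform approximation of one polynomial on a compact set.

\item \emph{A growing number of fixed factors.}
For $d\ge3$,
\[
 E(d,N)\ge2\lfloor\log_2N\rfloor+1
\]
(Theorem~\ref{thm:log}). The factors may be determinants, Pfaffians, pair products or any other continuous antisymmetric functions.
\end{enumerate}

The bounds in the physical dimensions appear in Table~\ref{tab:counts}. We determine exactly when each count stays bounded as $N\to\infty$. We do not determine the order of growth in the unbounded cases.

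\begin{table}[htbp]
\centering
\caption{Counts for $N$ particles.}\label{tab:counts}
\begin{tabularx}{\linewidth}{@{}p{.08\linewidth}p{.1\linewidth}YY@{}}
\toprule
 & $d=1$ & $d=2$ & $d=3$\\
\midrule
$D_\R$ & $1$ & from $\lfloor\log_2(N+2)\rfloor-1$ to $\lceil N/2\rceil$ & from $(1-o(1))\sqrt{N/2}$ to $N$\\
$D_\C$ & $1$ & $1$ & from $(1-o(1))\sqrt{N/2}$ to $\lceil N/2\rceil$\\
$E$ & $1$ & $2$ & from $2\lfloor\log_2N\rfloor+1$ to $2N-1$\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Methods and previous work}

The single-determinant representations of Pfau et al.\ \cite{Pfau} and Hutter \cite{Hutter} sort the particles. They can be made continuous on the line, but sorting is discontinuous for $d>1$. Ye et al.\ \cite{Ye} proved that $dN+1$ determinants with continuous orbitals suffice. Chen and Lu \cite{ChenLu} represent all antisymmetric functions through one fixed antisymmetric map. Fu \cite{Fu} approximates them with fixed factors, using one on the line, two in the plane and a number linear in $N$ in higher dimensions. Huang, Landsberg and Lu \cite{HLL} obtain lower bounds for polynomial orbitals by counting dimensions, an argument that does not apply to continuous orbitals. We know of no earlier lower bound for $D_\F$ or $E$ that grows with $N$.

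Our starting point is the exchange obstruction of Tokmagambetov \cite[Proposition~3.2]{Tok}. There a loop that interchanges two point defects reverses an orientation and forces one more measurement than the parameter count predicts. The same loop underlies Mairhuber's theorem on interpolation \cite{Mairhuber}. In bundle language it detects the first Stiefel--Whitney class of the permutation bundle $\xi$ over unordered configurations. We turn larger families of exchanges into lower counts in two ways.

For determinants the loop itself proves nothing, because the target also changes sign along it. The classical nontriviality of $\xi$ \cite{CCKN} is not enough either, because a determinant has to frame $\xi$ only where the target is nonzero. We use blocks of $p$ particles that are exchanged cyclically. Additional particles record the parity of each block, so that one target can be positive on the whole family. Products of Chern classes modulo $p$ then bound the count, and the best prime has size about $\sqrt N$. The cup-product method is due to Schwarz \cite{Schwarz} and was applied to root finding by Smale \cite{Smale}. Characteristic classes of $\xi$, including its Chern classes modulo $p$ on products of blocks, have been used for regular embeddings \cite{CohenHandel,BCLZ}.

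For fixed factors we iterate the loop, exchanging two pairs, then two pairs of pairs, and so on. Each step doubles a lower bound for the order of the sign bundle in complex $K$-theory. The doubling is a form of the Pontryagin square, in the spirit of Browder's higher Bockstein formula \cite{Browder} and McClure's computations \cite[Chapter~IX]{BMMS}. We prove the case that we need.

Section~\ref{sec:bundle} relates determinants to frames and gives the upper bounds. Sections~\ref{sec:det} and~\ref{sec:fixed} prove the two main results. Cohomology is singular, and $\Alt_N$ is the alternating group.

\section{Determinants and the permutation bundle}\label{sec:bundle}

\subsection{Orbitals and frames}

Let $\Conf_N=\Conf_N(\R^d)$ be the space of ordered $N$-tuples of distinct points. Antisymmetric functions vanish outside it. Put
\[
 B_N=\Conf_N/\Sym_N,\qquad
 \xi=(\Conf_N\times\R^N)/\Sym_N,\qquad L=\det\xi .
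\]
Sections of $\xi\otimes\F$ are equivariant maps to $\F^N$, and sections of $L\otimes\F$ are antisymmetric functions. A trivialization of $\xi\otimes\F$ over an open set is therefore an invertible matrix function satisfying \eqref{eq:equiv} on the preimage of that set.

We quote two facts about configuration spaces.
\begin{itemize}
\item[(C1)] $\Conf_N(\R^d)$ has an $\Sym_N$-equivariant deformation retraction onto a finite free cell complex of dimension $(d-1)(N-1)$ \cite{BZ}.
\item[(C2)] For a prime $p$ and $d\ge2$, the classifying map induces an injection
\[
 H^i(B(\Z/p);\F_p)\longrightarrow H^i(\Conf_p(\R^d)/(\Z/p);\F_p)
\]
for $i\le(d-1)(p-1)$ \cite[Theorem~6.1]{BLZ}.
\end{itemize}

\begin{proposition}[The exact count for one function]\label{prop:frames}
A continuous antisymmetric function $\Psi:(\R^d)^N\to\F$ is a sum of $K$ generalized Slater determinants over $\F$ if and only if $U_\Psi=\{\Psi\ne0\}/\Sym_N$ is covered by $K$ open sets over which $\xi\otimes\F$ is trivial.
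\end{proposition}
\begin{proof}
If $\Psi=\sum_k\det\Phi_k$, the sets $\{\det\Phi_k\ne0\}/\Sym_N$ form such a cover.

Conversely, let $O_k$ be equivariant invertible matrices over the members of a cover. The matrix $O_k^*O_k$ is invariant. Replacing $O_k$ by $O_k(O_k^*O_k)^{-1/2}$, we may assume that $O_k$ is orthogonal or unitary. Take a subordinate partition of unity $\rho_k$ on $U_\Psi$ and put $\psi_k=\rho_k\Psi$. Since $|\psi_k|\le|\Psi|$, its extension by zero is continuous on $(\R^d)^N$. Where $\psi_k\ne0$, define
\[
 \theta_k=\frac{\psi_k}{|\psi_k|\det O_k},\qquad
 \Phi_k=|\psi_k|^{1/N}O_k\operatorname{diag}(\theta_k,1,\ldots,1),
\]
and put $\Phi_k=0$ elsewhere. The function $\theta_k$ is symmetric and has modulus one. Thus $\Phi_k$ is equivariant and $\det\Phi_k=\psi_k$. Its operator norm is $|\psi_k|^{1/N}$, so it is continuous also at the zeros of $\psi_k$. Summing gives $\Psi$.
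\end{proof}

\subsection{Supporting dimension estimate}

The next lemma is a case of Schwarz's dimension bound \cite{Schwarz}.

\begin{lemma}[Covers by trivializing sets]\label{lem:cover}
Let $W$ be a manifold homotopy equivalent to a finite complex of dimension $n$. An oriented real vector bundle on $W$ has a trivializing open cover with $\lfloor n/2\rfloor+1$ members. A complex bundle with trivial determinant has one with $\lfloor n/4\rfloor+1$ members.
\end{lemma}
\begin{proof}
By pulling back, we may replace $W$ by a simplicial complex of dimension $n$. Put $s=1$ in the real case and $s=3$ in the complex case. Special orthogonal groups are connected and special unitary groups are $2$-connected. Hence the bundle is trivial over every complex of dimension at most $s$.

In the barycentric subdivision, give the barycentre of an $i$-simplex the colour $\lfloor i/(s+1)\rfloor$. The vertices of one colour span a subcomplex of dimension at most $s$, and the union of their open stars deformation retracts onto it. These unions form the cover.
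\end{proof}

\begin{proposition}[Upper bounds]\label{prop:upper}
With $n=(d-1)(N-1)$,
\[
 D_\R(d,N)\le\lfloor n/2\rfloor+1,\qquad
 D_\C(d,N)\le\lfloor(n+1)/4\rfloor+1 .
\]
Moreover $D_\F(1,N)=D_\F(d,2)=D_\C(2,N)=D_\R(2,3)=1$.
\end{proposition}
\begin{proof}
For real $\Psi$, the set $U_\Psi$ is identified with $\{\Psi>0\}/\Alt_N$. This is open in $\Conf_N/\Alt_N$, where the pullback of $\xi$ is oriented. Apply (C1), Lemma~\ref{lem:cover} and Proposition~\ref{prop:frames}.

For complex $\Psi$, the section $\Psi/|\Psi|$ lifts $U_\Psi$ to the unit circle bundle of $L\otimes\C$. By (C1) this space is homotopy equivalent to a finite complex of dimension $n+1$. The pullback of $\xi\otimes\C$ to it has trivial determinant. Pull the cover of Lemma~\ref{lem:cover} back to $U_\Psi$.

The case $d=1$ is included in these bounds. For $N=2$, use the columns $(1,1)^T$ and $(-\Psi/2,\Psi/2)^T$. For $d=2$, identify $x_j$ with $z_j\in\C$. The Vandermonde matrix $(z_j^{i-1})$ then trivializes $\xi\otimes\C$ over all of $B_N$.

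Finally let $(d,N)=(2,3)$ and $\F=\R$. Over $\Conf_3/\Alt_3$ the structure group of $\xi$ is the cyclic subgroup $\Alt_3\subset SO(3)$. It has odd order, so it lifts to $SU(2)$. The base is homotopy equivalent to a $2$-complex, over which every principal $SU(2)$-bundle is trivial. Hence $\xi$ is trivial there, and so over $U_\Psi$.
\end{proof}

\section{A growing determinant count for continuous orbitals}\label{sec:det}

We first isolate the families of configurations that give lower bounds. Small families decide the single-determinant question, and products of cyclic blocks give the square-root bound.

\subsection{One-sided families and the exchange obstruction}

Let $G$ be a subgroup of $\Alt_N$. A nonempty compact $G$-invariant set $Z\subset\Conf_N$ is \emph{one-sided} if $\sigma Z\cap Z=\varnothing$ for every odd $\sigma$. Write $\xi_Z=(Z\times\R^N)/G$ for the permutation bundle over $Z/G$.

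We say that $Z$ \emph{has length $a$ over $\F$} if some product of $a$ characteristic classes of positive degree is nonzero on $Z/G$. The classes allowed are the Chern classes of $\xi_Z\otimes\C$ modulo a fixed prime or, when $\F=\R$, the Stiefel--Whitney classes of $\xi_Z$. In particular, length $a$ over $\C$ implies length $a$ over $\R$.

One-sidedness and length are preserved by dilations and translations of $\R^d$ and by the inclusion $\R^d\subset\R^{d+1}$. They are also preserved by adding a particle whose position is a continuous $G$-invariant function on $Z$, with values outside the set of all positions taken by the other particles. Indeed, a permutation relating two of the new configurations must fix the new index, and $\xi_Z$ only gains a trivial summand. Our examples thus fit in any ball and persist when $d$ or $N$ increases.

\begin{lemma}[Length bounds the determinant count]\label{lem:length}
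Let $Z$ be one-sided and have length $a\ge1$ over $\F$. Every sum of at most $a$ generalized Slater determinants over $\F$ vanishes somewhere on $Z$. There is a real antisymmetric polynomial $\Psi$ with $\Psi\ge1$ on $Z$. Consequently $D_\F(d,N)\ge a+1$, and
\begin{equation}\label{eq:gap}
 \max_{X\in Z}\Bigl|\Psi(X)-\sum_{k=1}^a\det\Phi_k(X)\Bigr|\ge1
\end{equation}
for all $\Phi_k$ satisfying \eqref{eq:equiv}.
\end{lemma}
\begin{proof}
Let $\gamma_1\cdots\gamma_a\ne0$ be the given product. Suppose that $\sum_{k\le a}\det\Phi_k$ has no zero on $Z$. Then the open sets $V_k=\{X\in Z:\det\Phi_k(X)\ne0\}/G$ cover $Z/G$. The columns of $\Phi_k$ trivialize $\xi_Z\otimes\F$ over $V_k$. Hence $\gamma_k$ vanishes on $V_k$ and lifts to $H^*(Z/G,V_k)$. The product of the lifts lies in $H^*(Z/G,\bigcup_kV_k)=0$, a contradiction. Shorter sums can be padded with zero matrices.

The union of the even translates of $Z$ and the union of its odd translates are disjoint compact sets. By the Weierstrass theorem, some polynomial $f$ is at least $1$ on the first and at most $-1$ on the second. Take $\Psi(X)=\frac1{N!}\sum_\sigma\sgn(\sigma)f(\sigma X)$.
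\end{proof}

Let $Y_p\subset\Conf_p(\R^d)$ be the set of configurations with centroid zero. It is an equivariant deformation retract.

\begin{lemma}[One cyclic block]\label{lem:block}
Let $p$ be an odd prime, $d\ge3$ and $h=\lfloor(d-1)/2\rfloor$. There is a compact $\Z/p$-invariant set $C\subset Y_p$ such that the complexified permutation bundle over $C/(\Z/p)$ has total Chern class $1-y$ modulo $p$, where $y$ has degree $2(p-1)$ and $y^h\ne0$.
\end{lemma}
\begin{proof}
The permutation representation of $\Z/p$ is $\bigoplus_{j=0}^{p-1}\chi^j$ for a faithful character $\chi$. Put $t=c_1(\chi)\bmod p$. All its powers are nonzero in $H^*(B(\Z/p);\F_p)$. The total Chern class is
\[
 \prod_{j=0}^{p-1}(1+jt)=1-t^{p-1}.
\]
Set $y=t^{p-1}$. Since $2h(p-1)\le(d-1)(p-1)$, fact (C2) gives $y^h\ne0$ on $Y_p/(\Z/p)$. This class pairs nontrivially with a singular cycle. Let $C$ be the preimage of the support of that cycle.
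\end{proof}

\subsection{Exactly when one determinant suffices}

For three points of $\R^3$ put $s_1=x_1-x_2$, $s_2=x_2-x_3$, $s_3=x_3-x_1$, and
\begin{equation}\label{eq:quartic}
\begin{gathered}
 \eta(X)=s_1\times s_2+(s_2\cdot s_3)s_1+(s_3\cdot s_1)s_2+(s_1\cdot s_2)s_3,\\
 \Psi_*(X)=(x_1+x_2+x_3)\cdot\eta(X).
\end{gathered}
\end{equation}

\begin{proposition}[Three particles in space]\label{prop:three}
The polynomial $\Psi_*$ is antisymmetric. It equals $1$ on a one-sided set of length one over $\C$. It is therefore not a single generalized Slater determinant over either field.
\end{proposition}
\begin{proof}
Since $s_1+s_2+s_3=0$, cyclic permutations preserve $\eta$. Exchanging $x_1$ and $x_2$ sends $(s_1,s_2,s_3)$ to $(-s_1,-s_3,-s_2)$ and $\eta$ to $-\eta$. Thus $\eta$ and $\Psi_*$ are antisymmetric.

The cross product is orthogonal to the other three terms of $\eta$, and it is nonzero unless the points are collinear. For distinct collinear points, $s_i=\lambda_ie$ with a unit vector $e$, and $\eta=3\lambda_1\lambda_2\lambda_3e\ne0$. Hence $\eta$ has no zero on $\Conf_3$.

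Take $C$ from Lemma~\ref{lem:block} with $p=d=3$. Translate each $X\in C$ by the vector $\eta(X)/(3|\eta(X)|^2)$, and call the resulting set $Z$. This is an $\Alt_3$-equivariant homeomorphism from $C$ to $Z$, whose inverse subtracts the centroid. Translation does not change $\eta$, so $\Psi_*=1$ on $Z$. In particular $Z$ is one-sided. Finally $c_2(\xi_Z\otimes\C)=-y\ne0$ modulo $3$. Apply Lemma~\ref{lem:length}.
\end{proof}

\begin{theorem}[Universality of a single determinant]\label{thm:one}
We have $D_\R(d,N)=1$ if and only if $d=1$, $N=2$ or $(d,N)=(2,3)$. We have $D_\C(d,N)=1$ if and only if $d\le2$ or $N=2$. In every other case, some antisymmetric polynomial is not a uniform limit of single determinants on a compact set.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:upper} gives the positive cases. Proposition~\ref{prop:three} excludes $d\ge3$, $N\ge3$ for both fields. It remains to find a one-sided set of length one over $\R$ for $d=2$ and $N=4$.

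Index the four particles by $(\epsilon,\epsilon')\in\{\pm1\}^2$. Let $Z$ consist of the configurations
\[
 x_{\epsilon,\epsilon'}=\epsilon u+\tfrac13\epsilon'v,\qquad u,v\in S^1 .
\]
Changing the signs of $u$ and $v$ gives the regular action of the four-group $G\subset\Alt_4$. Points with equal $\epsilon$ are at distance $2/3$, and all other distances are at least $4/3$. So the unordered configuration determines $\pm u$ and $\pm v$. A permutation relating two points of $Z$ therefore lies in $G$, and $Z$ is one-sided.

The quotient is $\RP^1\times\RP^1$. Its degree-one generators $\alpha,\beta$ modulo $2$ satisfy $\alpha^2=\beta^2=0$. The regular representation gives
\[
 w(\xi_Z)=(1+\alpha)(1+\beta)(1+\alpha+\beta)=1+\alpha\beta .
\]
Thus $w_2\ne0$. The last assertion of the theorem is \eqref{eq:gap}.
\end{proof}

\subsection{Many blocks and the square-root bound}

\begin{theorem}[No fixed number of determinants in space]\label{thm:sqrt}
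Let $d\ge3$ and $h=\lfloor(d-1)/2\rfloor$. For an odd prime $p\le N/2$ put
\[
 a=\min\Bigl\{p-1,\ h\Bigl\lfloor\frac N{2p}\Bigr\rfloor\Bigr\}.
\]
Then $\Conf_N(\R^d)$ contains a one-sided set of length $a$ over $\C$. For either field, $D_\F(d,N)\ge a+1$, and some real antisymmetric polynomial satisfies \eqref{eq:gap}. For fixed $d$ and $N\to\infty$,
\[
 D_\F(d,N)\ge(1-o(1))\sqrt{hN/2}.
\]
\end{theorem}
\begin{proof}
Put $m=\lfloor N/(2p)\rfloor$. Since particles can be added, we may assume $N=2mp$.

We first construct a map that records parity. The manifold $Y_p/\Sym_p$ has dimension $d(p-1)<dp$. By transversality, the sum of $dp$ copies of its sign line bundle has a section without zeros. This is a continuous map
\[
 \zeta=(\zeta_1,\ldots,\zeta_p):Y_p\to(\R^d)^p\setminus\{0\},\qquad
 \zeta(\tau X)=\sgn(\tau)\zeta(X)\quad(\tau\in\Sym_p).
\]

Take $C$ from Lemma~\ref{lem:block}. Choose points $q_{i,l}\in\R^d$, for $1\le i\le m$ and $0\le l\le p$, whose unit balls are disjoint. Given $X^1,\ldots,X^m\in C$, place the $2p$ particles of block $i$ at
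\begin{equation}\label{eq:blocks}
 q_{i,0}+\varepsilon x^i_1,\ \ldots,\ q_{i,0}+\varepsilon x^i_p,\qquad
 q_{i,1}+\varepsilon\zeta_1(X^i),\ \ldots,\ q_{i,p}+\varepsilon\zeta_p(X^i).
\end{equation}
Fix $\varepsilon>0$ so small that all displacements have norm less than one. Let $Z$ be the set of these configurations. The group $G=(\Z/p)^m$ acts by cyclic permutations of the first $p$ particles in each block. These permutations are even and preserve $\zeta$. Hence \eqref{eq:blocks} is a $G$-equivariant homeomorphism from $C^m$ onto $Z$.

To check one-sidedness, suppose that $\sigma$ carries the configuration with parameters $(X^i)$ to the one with parameters $(\widetilde X^i)$. Each index is confined to one of the disjoint balls. So $\sigma$ fixes the last $p$ indices of block $i$ and acts on the first $p$ by some $\tau_i\in\Sym_p$. Comparing positions gives
\[
 \widetilde X^i=\tau_iX^i,\qquad
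 \zeta(X^i)=\zeta(\widetilde X^i)=\sgn(\tau_i)\zeta(X^i).
\]
Since $\zeta\ne0$, every $\tau_i$ is even. Thus $\sigma$ is even.

We now compute the length. Over $Z/G=(C/(\Z/p))^m$, the bundle $\xi_Z$ is the sum of the $m$ block bundles and a trivial bundle. Let $y_i$ be the class $y$ on the $i$th factor. Modulo $p$,
\[
 c(\xi_Z\otimes\C)=\prod_{i=1}^m(1-y_i),\qquad
 c_{p-1}(\xi_Z\otimes\C)=-(y_1+\cdots+y_m).
\]
Because $a\le mh$, we can write $a=a_1+\cdots+a_m$ with $0\le a_i\le h$. Choose homology classes $z_i$ of degree $2a_i(p-1)$ with $\langle y^{a_i},z_i\rangle=1$. For degree reasons, only one monomial contributes to
\[
 \bigl\langle(y_1+\cdots+y_m)^a,\ z_1\times\cdots\times z_m\bigr\rangle
 =\frac{a!}{a_1!\cdots a_m!}.
\]
This is nonzero modulo $p$, because $a<p$. Hence $c_{p-1}^a\ne0$, and Lemma~\ref{lem:length} applies.

For the last assertion, the prime number theorem gives a prime $p=(1+o(1))\sqrt{hN/2}$. Both entries of the minimum defining $a$ are then $(1+o(1))\sqrt{hN/2}$.
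\end{proof}

\begin{proposition}[Real orbitals in the plane]\label{prop:plane}
We have $D_\R(2,N)\ge\lfloor\log_2(N+2)\rfloor-1$.
\end{proposition}
\begin{proof}
It suffices to find a one-sided set of length $s\ge1$ for $N=2^{s+2}-2$. Put $m=2^{s+1}-2$, so that $N=2(m+1)$. Choose $q_0,\ldots,q_m\in\C$ with disjoint closed unit disks. Let $Z$ consist of the configurations of pairs $(q_i+u_i,q_i-u_i)$ with
\[
 |u_i|=1,\qquad u_0u_1\cdots u_m=1 .
\]
Let $G$ exchange an even number of pairs. An odd number of exchanges changes the product to $-1$, so $Z$ is one-sided.

The coordinates $u_1^2,\ldots,u_m^2$ identify $Z/G$ with the $m$-torus. Its standard classes $\alpha_1,\ldots,\alpha_m$ modulo $2$ have square zero. Write $e_j$ for their elementary symmetric polynomials, so that $e_ie_j=\binom{i+j}ie_{i+j}$. Pair $i\ge1$ has total class $1+\alpha_i$. Pair $0$ has total class $1+e_1$, because $\xi_Z$ is orientable. Thus
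\[
 w_j(\xi_Z)=e_j+e_1e_{j-1}=(1+j)e_j .
\]
The numbers $2,4,\ldots,2^s$ have disjoint binary digits and sum $m$. Therefore $w_2w_4\cdots w_{2^s}=e_m\ne0$.
\end{proof}

\begin{corollary}[Bounded determinant counts]\label{cor:bounded}
The count $D_\F(d,N)$ is bounded in $N$ if and only if $d=1$, or $d=2$ and $\F=\C$. In these cases it equals one.
\end{corollary}
\begin{proof}
Combine Propositions~\ref{prop:upper} and~\ref{prop:plane} with Theorem~\ref{thm:sqrt}.
\end{proof}

The obstruction also occurs for exact eigenstates.

\begin{corollary}[Eigenfunctions of the harmonic trap]\label{cor:trap}
For fixed $d\ge3$, some real antisymmetric eigenfunction of $-\Delta+|X|^2$ on $(\R^d)^N$ needs at least $(1-o(1))\sqrt{hN/2}$ determinants for its exact representation, over either field.
\end{corollary}
\begin{proof}
Take the set of Theorem~\ref{thm:sqrt} for $N-1$ particles, of length $a$. Translate it so that all first coordinates exceed one. Add a particle on the negative first axis so that the sum $\ell(X)$ of all first coordinates equals one. The resulting set $Z$ is one-sided and has length $a$.

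Let $\Psi=\sum_{i\le n}\Psi_i$ be the polynomial of Lemma~\ref{lem:length}, split into homogeneous parts. Then $H=\sum_i\ell^{n-i}\Psi_i$ is antisymmetric, homogeneous of degree $n$, and at least one on $Z$. The operator $e^{-\Delta/4}$ takes monomials to multiples of products of Hermite polynomials. Hence
\[
 f=e^{-|X|^2/2}\,e^{-\Delta/4}H
\]
is an antisymmetric eigenfunction with eigenvalue $2n+dN$. The polynomial $e^{-\Delta/4}H$ has leading part $H$, so $f>0$ on $\lambda Z$ for large $\lambda$. Apply Lemma~\ref{lem:length} to $\lambda Z$.
\end{proof}

\begin{remark}[Extra rows and weaker norms]
Lemma~\ref{lem:length} also holds for matrices of size $N+M$ whose last $M$ rows are symmetric functions of $X$. Such a matrix trivializes the sum of $\xi_Z\otimes\F$ and a trivial bundle, which has the same characteristic classes. Thus hidden-fermion rows \cite{Hidden}, or rows for electrons of the opposite spin held fixed, do not affect the lower bounds.

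The uniform norm does matter. Continuous antisymmetric functions supported where the first coordinates are distinct are dense in the antisymmetric part of $L^2$. Each is a single determinant, by Proposition~\ref{prop:frames} and the Vandermonde frame of those coordinates. We make no lower-bound claim for $L^2$ error or variational energies.
\end{remark}

\section{Iterated exchange loops and fixed antisymmetric factors}\label{sec:fixed}

We now allow arbitrary antisymmetric factors, but choose them before the target. The relevant bundle is then the sign bundle $L$.

\subsection{Reduction to a map without zeros}

\begin{lemma}[Universal factors]\label{lem:factors}
Let $\eta=(\eta_1,\ldots,\eta_r)$ be continuous, real and antisymmetric. The sums $\sum_k\Omega_k\eta_k$ are dense in the continuous antisymmetric functions if and only if $\eta$ has no zero on $\Conf_N$. Moreover
\[
 E(1,N)=1,\qquad E(2,N)=2,\qquad E(d,N)\le(d-1)(N-1)+1 .
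\]
\end{lemma}
\begin{proof}
All the sums vanish at a zero of $\eta$, whereas an antisymmetric function can take any value at a point of $\Conf_N$. Conversely, suppose that $\eta$ has no zero there, and put $\Omega_k=\Psi\eta_k/(|\eta|^2+\varepsilon)$. The error has modulus $\varepsilon|\Psi|/(|\eta|^2+\varepsilon)$. It decreases to zero at every point as $\varepsilon\downarrow0$, and hence uniformly on compact sets by Dini's theorem.

For $r>(d-1)(N-1)$, fact (C1) gives a unit section of $L^{\oplus r}$. Multiply it by $\min_{i\ne j}|x_i-x_j|$ to extend it continuously to $(\R^d)^N$. In the plane, use the real and imaginary parts of $\prod_{i<j}(z_i-z_j)$. One real factor does not suffice there, because it changes sign along an exchange path.
\end{proof}

\subsection{Order doubling in complex \texorpdfstring{$K$}{K}-theory}

Let $\KU$ be the periodic complex $K$-theory spectrum. We use three standard facts.
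\begin{itemize}
\item[(K1)] $\KU$ is an $E_\infty$ ring, and the tautological line bundle gives an $E_\infty$ map $\Sigma^\infty_+\mathbb{CP}^\infty\to\KU$. Here $\mathbb{CP}^\infty$ is multiplied by tensor product of line bundles \cite{Snaith}, \cite[Section~6.5]{Lurie}.
\item[(K2)] Put $M_\kappa=S^{-1}\cup_\kappa e^0$. Since $\pi_*\KU=\Z[\beta^{\pm1}]$ is a graded principal ideal domain, every $\KU$-module with finitely generated homotopy groups is a finite wedge of copies of $\KU$, of $\KU\wedge M_\kappa$ with $\kappa$ a prime power, and of their single suspensions.
\item[(K3)] The reduced group $\widetilde{\KU}{}^0(\RP^{r-1})$ is cyclic of order $2^{\lfloor(r-1)/2\rfloor}$. It is generated by $\Lambda-1$, where $\Lambda$ is the complexified tautological line bundle \cite[Theorem~7.3]{Adams}.
\end{itemize}

For a space $W$, let
\[
 T(W)=\bigl([0,1]\times W\times W\bigr)\big/\bigl((1,w,w')\sim(0,w',w)\bigr)
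\]
be the mapping torus of the exchange of two copies. Define $T$ in the same way for spectra and for $\KU$-modules, using $\wedge$ and $\wedge_{\KU}$. The functors $\Sigma^\infty_+$ and $\KU\wedge-$ are symmetric monoidal and preserve homotopy colimits. They therefore commute with $T$.

We identify a class in $\KU^0(W)$ with a module map $\KU\wedge W_+\to\KU$. For any module map $x:A\to\KU$, define
\[
 \PP(x):T(A)\xrightarrow{\ T(x)\ }T(\KU)=\KU\wedge S^1_+\longrightarrow\KU,
\]
where the last arrow collapses the circle. Then
\begin{equation}\label{eq:natural}
 \PP(x\circ f)=\PP(x)\circ T(f),\qquad \PP(0)=0 .
\end{equation}
If $x$ is the class of a line bundle $\Lambda$ on $W$, then (K1) identifies $\PP(x)$ with the line bundle on $T(W)$ obtained by gluing $\Lambda\boxtimes\Lambda$ along the exchange. In particular $\PP(1)=1$.

Let $q_\kappa:\KU\wedge M_\kappa\to\KU$ be induced by the collapse onto the top cell. It generates $\KU^0(M_\kappa)\cong\Z/\kappa$.

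\begin{lemma}[One exchange doubles the order]\label{lem:double}
Let $\kappa\ge2$ be a power of two. There is a module map
\[
 \iota:\KU\wedge M_{2\kappa}\to T(\KU\wedge M_\kappa)
 \qquad\text{with}\qquad \PP(q_\kappa)\circ\iota=q_{2\kappa}.
\]
\end{lemma}
\begin{proof}
We compute $\KU^0(T(M_\kappa))$. The cellular chains of $M_\kappa$ have generators $u$ in degree $0$ and $v$ in degree $-1$, with $\partial u=\kappa v$. The exchange $\tau$ fixes $uu$, interchanges $uv$ and $vu$, and sends $vv$ to $-vv$. The chains of $T(M_\kappa)$ are the mapping cone of $1-\tau$. Write $Ic$ for the shifted copy of a chain $c$, so that $\partial(Ic)=(1-\tau)c-I\partial c$. Then
\begin{gather*}
 \partial(uv)=\kappa\,vv,\qquad \partial(vu)=-\kappa\,vv,\qquad \partial(Ivv)=2\,vv,\\
 \partial(uu)=\kappa(uv+vu),\qquad
 \partial(Iuv)=-\partial(Ivu)=uv-vu-\kappa\,Ivv,\\
 \partial(Iuu)=-\kappa(Iuv+Ivu).
\end{gather*}
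The cells lie in degrees $-2$ through $1$. The first line shows that $H^{-2}=0$.

A cochain $\varphi$ of degree zero is a cocycle exactly when $\varphi(Ivu)=-\varphi(Iuv)$. Use the coordinates $(\varphi(uu),\varphi(Iuv))\in\Z^2$ for such cocycles. The coboundaries of the cochains dual to $uv$, $vu$ and $Ivv$ are
\[
 (\kappa,1),\qquad(\kappa,-1),\qquad(0,-\kappa).
\]
Since $\kappa$ is even, the third is an integer combination of the first two. Hence $H^0\cong\Z/2\kappa$, with generator $(1,0)$.

In the Atiyah--Hirzebruch spectral sequence, $H^0$ is the only nonzero group of even degree. A possible differential has odd length at least three, so none enters or leaves it. Thus $\KU^0(T(M_\kappa))\cong\Z/2\kappa$. The class $\PP(q_\kappa)$ is the pullback of $1$ by the cellular map $T(M_\kappa)\to T(S^0)\to S^0$. This map has degree one on $uu$ and degree zero on $Iuv$ and $Ivu$. By naturality, $\PP(q_\kappa)$ corresponds to $(1,0)$ and is a generator.

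Decompose $T(\KU\wedge M_\kappa)$ as in (K2). A summand $\KU$ would contribute $\Z$ to the group just computed, a summand $\KU\wedge M_n$ contributes $\Z/n$, and their suspensions contribute zero. The group $\Z/2\kappa$ is indecomposable. So there is a summand $\KU\wedge M_{2\kappa}$ on which $\PP(q_\kappa)$ restricts to a generator. A suitable odd multiple of its inclusion is $\iota$.
\end{proof}

\subsection{The logarithmic lower bound}

\begin{theorem}[No fixed number of factors in space]\label{thm:log}
Let $d\ge3$ and $j=\lfloor\log_2N\rfloor$. Every continuous antisymmetric map $\eta:\Conf_N(\R^d)\to\R^r$ with $r\le2j$ has a zero. Consequently
\[
 E(d,N)\ge2\lfloor\log_2N\rfloor+1 .
\]
\end{theorem}
\begin{proof}
Restricting to $\R^3$ and holding the surplus particles fixed far away, we need only treat $N=2^j$ particles in the closed unit ball of $\R^3$.

Put $W_1=\RP^2$ and $W_{i+1}=T(W_i)$. We define maps $g_i$ from $W_i$ to unordered configurations of $2^i$ points in that ball. Let $g_1([u])=\{u,-u\}$ for $u\in S^2$. With $b_t=\frac12(\cos\pi t,\sin\pi t,0)$, let
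\[
 g_{i+1}(t,w,w')=\bigl(b_t+\tfrac14g_i(w)\bigr)\cup\bigl(-b_t+\tfrac14g_i(w')\bigr).
\]
The two blocks are disjoint and remain in the ball. Since $b_1=-b_0$, the formula respects the gluing in $T(W_i)$.

Put $\Lambda_i=g_i^*(L\otimes\C)$. Then $\Lambda_1$ is the complexified tautological bundle of $\RP^2$. The pullback of $\xi$ by $g_{i+1}$ is the sum of the two block bundles, glued by their exchange. The blocks have even size, so the exchange contributes no further sign to the determinant. Hence
\[
 \Lambda_{i+1}=\PP(\Lambda_i).
\]

We construct by induction module maps $f_i:\KU\wedge M_{2^i}\to\KU\wedge(W_i)_+$ such that
\begin{equation}\label{eq:witness}
 \Lambda_i\circ f_i=q_{2^i},\qquad 1\circ f_i=0 .
\end{equation}
For $i=1$, the reduced suspension spectrum of $\RP^2$ is $\Sigma^2M_2$. Let $f_1$ be the inclusion of the reduced summand, composed with Bott periodicity. Then $1\circ f_1=0$, and $\Lambda_1\circ f_1$ is the nonzero element of $\Z/2$ by (K3). Given $f_i$, put $f_{i+1}=T(f_i)\circ\iota$, with $\iota$ from Lemma~\ref{lem:double} for $\kappa=2^i$. By \eqref{eq:natural},
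\[
 \Lambda_{i+1}\circ f_{i+1}=\PP(q_{2^i})\circ\iota=q_{2^{i+1}},\qquad
 1\circ f_{i+1}=\PP(1\circ f_i)\circ\iota=0 .
\]
This proves \eqref{eq:witness}. In particular, $\Lambda_j-1$ pulls back under $f_j$ to an element of order $2^j$.

Suppose that $\eta$ has no zero. The line spanned by $\eta$ does not depend on the ordering of the particles, so it defines a map $W_j\to\RP^{r-1}$. Antisymmetry shows that the tautological bundle pulls back to $g_j^*L$. By (K3), the integer $2^{\lfloor(r-1)/2\rfloor}$ annihilates $\Lambda_j-1$. Therefore $\lfloor(r-1)/2\rfloor\ge j$, that is, $r\ge2j+1$. Lemma~\ref{lem:factors} gives the bound on $E$.
\end{proof}

\begin{corollary}[Complex factors and nonlinear sign encoders]\label{cor:encoder}
Let $d\ge3$. A universal family of fixed complex antisymmetric factors has at least $\lfloor\log_2N\rfloor+1$ members. More generally, fix a continuous antisymmetric map $\eta$ with values in $\R^r$. Suppose that the functions $F(\eta(X),X)$, with $F$ odd in its first argument and symmetric in its second, approximate every continuous antisymmetric function pointwise. Then $r\ge2\lfloor\log_2N\rfloor+1$.
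\end{corollary}
\begin{proof}
In both cases every function of the ansatz vanishes at a common zero of the factors. Apply Theorem~\ref{thm:log}, counting each complex factor as two real ones.
\end{proof}

\section*{Declarations}

\subsection*{Data and code availability}
The proofs use no data and no computer calculations.

\subsection*{Declaration of generative AI use}
This manuscript was written by an AI system, Claude (Anthropic).

\end{document}
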